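\documentclass{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{thm}[theorem]{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\newcommand{\tor}{\mathop{\mathrm{Tor}}\nolimits}
\newcommand{\rank}{\mathop{\mathrm{rank}}\nolimits}
\newcommand{\edim}{\mathop{\mathrm{edim}}\nolimits}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}
\newcommand{\m}{\mathfrak m}
\newcommand{\ft}{\mathfrak t}
\newcommand{\ehk}{e_{\mathrm{HK}}}
\newcommand{\fr}[1]{{}^{f^n}\!#1}

\begin{document}
\title[FROBENIUS BETTI NUMBERS AND THE RESIDUE FIELD]
{FROBENIUS BETTI NUMBERS AND\\ THE RESOLUTION OF THE RESIDUE FIELD}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the higher $\tor$ counterparts $\ft_i(R)$ of the
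Hilbert-Kunz multiplicity, up to a factor that depends only on the
dimension. If $R$ is any singular local ring of characteristic $p>0$,
with dimension $d$, multiplicity $e$ and residue field $k$, then
$e\beta_i(k)/(4d)^d\leq\ft_i(R)\leq e\beta_i(k)$ for every $i\geq0$.
These numbers were known to detect regularity. It follows that they
also detect hypersurfaces, complete intersections and the codimension
of a complete intersection. We prove a version of the bounds in mixed
characteristic as well.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(R,\m,k)$ is a Noetherian local ring of dimension $d$ and
multiplicity $e(R)$. Unless we say otherwise, $R$ has prime
characteristic $p$, and $q=p^n$. For an $R$-module $M$, let $\fr M$ be
the bimodule whose left structure is $a\cdot u=a^qu$ and whose right
structure is the original one. We form $\tor$ with the left structure
and measure the length $\ell(-)$ with the right one.

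For an $\m$-primary ideal $I$, Li \cite{L} introduced the numbers
\[\ft_i(I,R)=\lim_{n\to\infty}\ell(\tor_i(R/I,\fr R))/p^{nd}.\]
The limits exist by a theorem of Seibert \cite{Se}. The numbers
$\ft_i(R)=\ft_i(\m,R)$ are now called the \emph{Frobenius Betti
numbers} of $R$. The first of them, $\ft_0(R)$, is Monsky's
Hilbert-Kunz multiplicity $\ehk(R)$ \cite{Mo}. It is rarely
computable, but its size is governed by the basic inequalities
\begin{equation}\label{classical}
e(R)/d!\leq\ehk(R)\leq e(R);
\end{equation}
see \cite{W-Y}. Li asked what the numbers with $i>0$ say about the
singularity of $R$. The main answer so far is a vanishing criterion,
proved by Li for $i=1,2$ and by Aberbach and Li \cite{A-L} in general.

\begin{thm}\label{al}
Let $i\geq1$. Then $\ft_i(R)=0$ if and only if $R$ is regular.
\end{thm}

Much less has been known about the nonzero values. For a hypersurface,
De Stefani, Huneke and N\'u\~nez-Betancourt \cite{DHN} showed that
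every $\ft_i(R)$ with $i>0$ equals $\ehk(R)$ minus the $F$-signature.
Some rings of finite Cohen-Macaulay type are treated in \cite{Ko}. For
a \emph{fixed} $n$, the lengths of $\tor_i(k,\fr R)$ have the same rate
of growth in $i$ as the Betti numbers of $k$ \cite{AIM, AHIY}. Such
statements about growth do not pass to the limit in $n$, and they do
not bound an individual term.

In this note we extend \eqref{classical} to all homological degrees.

\begin{definition}
Let $\beta_i=\dim_k\tor_i^R(k,k)$. For $0\leq r\leq\edim R$, define
integers $b_i^{(r)}$ by
\[\sum_{i\geq0}b_i^{(r)}t^i=\frac1{(1+t)^r}\sum_{i\geq0}\beta_it^i.\]
Put $b_i^{(r)}=0$ for $i<0$, and write $b_i=b_i^{(d)}$.
\end{definition}

These integers are nonnegative. If $R$ is regular, then $b_i=0$ for all
$i>0$. We use the convention $0^0=1$. The following is proved in
Section 2.

\medskip

\noindent\textbf{Main Theorem} (Theorem~\ref{main}). Let $R$ be a
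$d$-dimensional local ring of characteristic $p>0$. For every $i\geq0$,
\[\frac{e(R)\,b_i}{(2d)^d}\leq\ft_i(R)\leq e(R)\,b_i.\]
If $R$ is not regular, then for every $i\geq0$,
\[\frac{e(R)\,\beta_i}{(4d)^d}\leq\ft_i(R)\leq e(R)\,\beta_i.\]

\medskip

The ring need not be Cohen-Macaulay, reduced or unmixed, and the
constants depend on neither $p$ nor $i$. The upper bound $e(R)b_i$ is
attained, and $(2d)^d$ cannot be replaced by a number smaller than $d!$.

The substance of the theorem is the lower bound. Let $\x$ be a minimal
reduction of $\m$, and let $a$ be slightly smaller than $q/d$. Seen
through Frobenius, the Koszul complex on $x_1^a,\dots,x_d^a$ is
quasi-isomorphic to a complex of vector spaces. This is a variant of an
idea used in \cite{AIM, AHIY}. On its own it bounds only a sum of $d+1$
consecutive Frobenius Betti numbers. To isolate one of them, we apply a
product of $d$ operators of degree $-1$ on the resolution of $k$. The
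product has large rank, while its image is controlled by a single
$\tor$ module. This step is a version with lengths of the ghost lemma,
which goes back to Kelly \cite{Ke}.

\medskip

In Section 3 we strengthen Theorem~\ref{al} to tests, each involving
one number $\ft_i(R)$, for regular rings, hypersurfaces and complete
intersections. We also give applications to rings of invariants and to
integrally closed ideals, and we show that $\sum\ft_i(R)t^i$ can be
irrational for a complete intersection. Section 4 treats mixed
characteristic.

\section{The Main Result}

The four lemmas of this section hold in any characteristic. We write
$K(\y;M)$ for a Koszul complex and $H_j(\y;M)$ for its homology. If
$\x=x_1,\dots,x_r$, then $\x^a$ denotes $x_1^a,\dots,x_r^a$.

Let $\x=x_1,\dots,x_r$ be part of a minimal generating set of $\m$. Let
$F=R\langle X\rangle$ be the acyclic closure of $k$ built on that
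generating set. It is a DG algebra resolution of $k$, obtained by
adjoining exterior variables in odd degrees and divided power variables
in even degrees. By the theorem of Gulliksen and Schoeller it is
minimal, that is, $\partial F\subseteq\m F$ \cite[6.3.5]{Av}. If
$\varepsilon_j$ is the number of variables of degree $j$, then
\begin{equation}\label{product}
\sum_{i\geq0}\beta_it^i=
\prod_{j\geq1}\frac{(1+t^{2j-1})^{\varepsilon_{2j-1}}}
{(1-t^{2j})^{\varepsilon_{2j}}}.
\end{equation}
Here $\varepsilon_1=\edim R$, and $\varepsilon_2$ is the minimal number
of relations in a minimal Cohen presentation of $\widehat R$; see
\cite[Section 7.1]{Av}.

Let $\xi_1,\dots,\xi_r$ be the variables of degree one with
$\partial\xi_j=x_j$. They generate a DG subalgebra $K=K(\x;R)$ of $F$.
As a graded $K$-module, $F$ is free on the monomials in the remaining
variables. By \eqref{product}, exactly $b_i^{(r)}$ of these have degree
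$i$. Thus $F\otimes_Kk$ has dimension $b_i^{(r)}$ in degree $i$. Its
differential is zero, since it is a quotient of
$\overline F=F\otimes_Rk$.

Let $B$ be a commutative $R$-algebra. Let $\lambda$ be a function with
values in $[0,\infty]$, defined on the $B$-modules killed by a power of
$\m$, which is additive on short exact sequences and has
$\lambda(0)=0$. In characteristic $p$ we will take $B=R$, with structure
map $a\mapsto a^q$, and $\lambda=\ell$.

\begin{lem}\label{upper}
Let $U$ be a bounded DG module over $K\otimes_RB$ whose homology is
killed by a power of $\m$. Then
\[\lambda(H_i(F\otimes_KU))\leq\sum_jb_{i-j}^{(r)}\,\lambda(H_j(U)).\]
\end{lem}

\begin{proof}
The $K$-span of the basis monomials of degree at most $s$ is a DG
submodule of $F$. Hence $F$ is semifree over $K$, and $F\otimes_K-$
preserves exact sequences and quasi-isomorphisms.

The truncations $\cdots\to U_{j+1}\to\ker\partial_j\to0$ form a finite
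filtration of $U$ by DG submodules. The $j$-th quotient is
quasi-isomorphic to $H_j(U)$, placed in degree $j$. Filter $H_j(U)$
further by the submodules $\m^sH_j(U)$. Each resulting quotient $W$ is
killed by $\m$, so
\[F\otimes_KW=(F\otimes_Kk)\otimes_kW.\]
This complex has zero differential, and in degree $i$ it consists of
$b_{i-j}^{(r)}$ copies of $W$. The long exact homology sequences give
the inequality.
\end{proof}

The next lemma records, in the form we need, the familiar action of
$\mathrm{Ext}^1_R(k,k)$ on $\tor^R(k,k)$.

\begin{lem}\label{operators}
There are $R$-linear maps $\theta_1,\dots,\theta_r\colon F\to F$ of
degree $-1$, with $\partial\theta_j=-\theta_j\partial$, such that
\[\theta_1\theta_2\cdots\theta_r\colon\overline F_{i+r}\to\overline F_i\]
has rank at least $b_i^{(r)}$ for every $i$.
\end{lem}

\begin{proof}
Consider the linear form $F_1\to F_0=R$ that sends $\xi_j$ to $1$ and
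the other variables of degree one to $0$. It carries $\partial F_2$ into
$\m=\partial F_1$. By the comparison theorem it extends to a map
$\theta_j$ of degree $-1$ that anticommutes with $\partial$.

Let $\xi_l$ also denote left multiplication by $\xi_l$, so that
$\partial\xi_l+\xi_l\partial=x_l$. Then
\[\partial\theta_j\xi_l=-x_l\theta_j+\theta_j\xi_l\partial
\qquad\text{and}\qquad
\partial\xi_l\theta_j=x_l\theta_j+\xi_l\theta_j\partial.\]
Hence $\theta_j\xi_l+\xi_l\theta_j$ is a chain endomorphism of $F$. On
$F_0$ it is multiplication by the Kronecker symbol $\delta_{jl}$, so it
is homotopic to $\delta_{jl}\cdot\mathrm{id}$. Since $F$ is minimal,
\[\theta_j\xi_l+\xi_l\theta_j=\delta_{jl}\quad\text{on }\overline F.\]
For $1\leq s\leq r$, these relations give
\[\theta_1\cdots\theta_s\,\xi_s=
\theta_1\cdots\theta_{s-1}+(-1)^s\xi_s\,\theta_1\cdots\theta_s.\]
Put $N=\sum_l\xi_l\overline F$. By induction on $s$,
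\[\theta_1\cdots\theta_s(\xi_s\cdots\xi_1w)\equiv w\pmod N
\qquad\text{for all }w\in\overline F.\]
So the image of $\theta_1\cdots\theta_r$ maps onto
$\overline F/N=F\otimes_Kk$, which has dimension $b_i^{(r)}$ in degree $i$.
\end{proof}

We now come to the key step.

\begin{lem}\label{lower}
Let $M$ be a $B$-module and let $\y=y_1,\dots,y_r$ be elements of $B$.
Let $\pi\colon K(\y;M)\to U$ be a morphism to a bounded complex of
$B$-modules with $\m U=0$. Assume that each homology module of the
mapping cone of $\pi$ is killed by a power of $\m$ and has $\lambda=0$.
Then for every $i\geq0$,
\[b_i^{(r)}\,\lambda(H_0(U))\leq2^r\lambda(\tor_i^R(k,M)).\]
\end{lem}

\begin{proof}
Put $C=F\otimes_RK(\y;M)$ and $\tau=\lambda(\tor_i^R(k,M))$. Let the
$\theta_j$ act on $C$ and on $F\otimes_RU$ through the first factor.
They anticommute with the differentials, so they act on homology. The
homology of both complexes is killed by $\m$. Write
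$\Theta=\theta_1\cdots\theta_r$. We will show that
\begin{equation}\label{sandwich}
b_i^{(r)}\lambda(H_0(U))\leq\lambda(\Theta H_{i+r}(C))\leq2^r\tau.
\end{equation}

We begin with the second inequality. The subcomplexes
$C^s=F\otimes_RK_{\leq s}(\y;M)$ filter $C$ and are preserved by every
$\theta_j$. Let $E^s_j$ be the image of $H_j(C^s)$ in $H_j(C)$. Then
$E^{-1}_j=0$ and $E^r_j=H_j(C)$. The complex $C^s/C^{s-1}$ is a sum of
$\binom rs$ copies of $F\otimes_RM$, shifted by $s$. The module
$E^s_{i+s}/E^{s-1}_{i+s}$ is a subquotient of its homology in degree
$i+s$. Therefore
\[\lambda(E^s_{i+s}/E^{s-1}_{i+s})\leq\binom rs\tau.\]
Put $W_s=\theta_1\cdots\theta_s(E^s_{i+s})\subseteq H_i(C)$. In
particular $W_0=E^0_i$, so $\lambda(W_0)\leq\tau$. For $s\geq1$, the map
$\theta_s$ carries $E^{s-1}_{i+s}$ into $E^{s-1}_{i+s-1}$. Hence
$\theta_1\cdots\theta_s$ carries $E^{s-1}_{i+s}$ into $W_{s-1}$, and
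\[\lambda(W_s)\leq\lambda(W_{s-1})+\binom rs\tau.\]
Since $W_r=\Theta H_{i+r}(C)$, summing over $s$ gives the second
inequality in \eqref{sandwich}.

For the first, let $D$ be the cone of $\pi$. Each $H_s(F\otimes_RD)$ has
a finite filtration by subquotients of the modules
$F_{s-j}\otimes_RH_j(D)$, so it has $\lambda=0$. Thus the cokernel of
$H_{i+r}(C)\to H_{i+r}(F\otimes_RU)$ has $\lambda=0$. The map induced by
$\pi$ commutes with $\Theta$, and it follows that
\[\lambda(\Theta H_{i+r}(F\otimes_RU))\leq\lambda(\Theta H_{i+r}(C)).\]
Because $\m U=0$, we have $H(F\otimes_RU)=\overline F\otimes_kH(U)$. So
the module on the left contains
$\Theta(\overline F_{i+r})\otimes_kH_0(U)$. By Lemma~\ref{operators},
this is a sum of at least $b_i^{(r)}$ copies of $H_0(U)$.
\end{proof}

The complex $U$ comes from Serre's argument on exact subcomplexes of
Koszul complexes; compare \cite[Section 4]{AHIY}. We need to keep track
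of the exponent.

\begin{lem}\label{serre}
Let $M$ be a finitely generated $R$-module. Let $A=k[T_1,\dots,T_r]$ act
on $G=\mathrm{gr}_\m M$, with $T_j$ acting as the class of $x_j$ in
$\m/\m^2$. Assume that $G$ is finitely generated over $A$. Then there is
an integer $c\geq0$ such that, for all $a\geq1$ and $N\geq ra+c$, the
complex $K(\x^a;M)$ maps quasi-isomorphically onto a complex killed by
$\m^N$.
\end{lem}

\begin{proof}
Choose $c\geq0$ so that $\tor^A(G,k)$ vanishes in internal degrees at
least $c$. The composition factors of $A/(T_1^a,\dots,T_r^a)$ are copies
of $k$ in degrees at most $r(a-1)$. Hence
\[H(T_1^a,\dots,T_r^a;G)=\tor^A(G,A/(T_1^a,\dots,T_r^a))\]
vanishes in internal degrees at least $ra+c$.

For $N\geq ra+c$, define a subcomplex $J^N$ of $K(\x^a;M)$ by
$J^N_j=\m^{N-ja}K_j(\x^a;M)$. The quotient $J^N/J^{N+1}$ is the strand of
degree $N$ of the graded Koszul complex above, so it is exact. Thus
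$J^N/J^{N+s}$ is exact for every $s$. A cycle in $J^N_j$ therefore lies in
$\partial J^N_{j+1}+\m^sJ^N_j$ for every $s$. By Krull's intersection
theorem it lies in $\partial J^N_{j+1}$. So $J^N$ is exact, and
$K(\x^a;M)/J^N$ is the required complex.
\end{proof}

We prove the Main Theorem together with its extension to modules.

\begin{thm}\label{main}
Let $(R,\m,k)$ be a $d$-dimensional local ring of characteristic $p>0$,
and let $i\geq0$.
\begin{enumerate}
\item[(a)] If $M\neq0$ is a finitely generated $R$-module of dimension
$r$ and multiplicity $e(M)$, then the lower and upper limits of
$\ell(\tor_i(k,\fr M))/p^{nr}$ lie between
$e(M)b_i^{(r)}/(2r)^r$ and $e(M)b_i^{(r)}$.
\item[(b)] We have $e(R)b_i/(2d)^d\leq\ft_i(R)\leq e(R)b_i$.
\item[(c)] If $R$ is not regular, then
$e(R)\beta_i/(4d)^d\leq\ft_i(R)\leq e(R)\beta_i$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) If $r=0$, then $\m^{[q]}M=0$ for large $q$, and the length in
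question is $\beta_i\ell(M)$. Assume $r\geq1$. A flat local extension
whose closed fiber is a field changes none of the numbers involved. So
we may assume that $R$ is complete and $k$ is infinite.

Choose $\x=x_1,\dots,x_r$ in $\m$ whose classes in $\m/\m^2$ form a
system of parameters for $\mathrm{gr}_\m M$. These classes are linearly
independent, and Lemma~\ref{serre} applies. Moreover $(\x)$ is a
reduction of $\m$ on $M$, so $e(\x;M)=e(M)$. We will use the standard
limits
\begin{equation}\label{lech}
\lim_{a\to\infty}\frac{\ell(M/\x^aM)}{a^r}=e(M),\qquad
\lim_{a\to\infty}\frac{\ell(H_j(\x^a;M))}{a^r}=0\quad(j>0).
\end{equation}
To see them, regard $M$ as a finitely generated module over
$P=k[[T_1,\dots,T_r]]$, with $T_j$ acting as $x_j$. Put
$P_a=P/(T_1^a,\dots,T_r^a)$, so that $H_j(\x^a;M)=\tor^P_j(P_a,M)$.
Lech's lemma \cite[14.12]{Mat} says that $\ell(P_a\otimes_PL)/a^r$ tends
to $\rank_PL$ for every finitely generated $P$-module $L$. This gives the
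first limit. Applied to $L$, a free cover of $L$ and its kernel, it gives
$\ell(\tor_1^P(P_a,L))/a^r\to0$. Dimension shifting gives the rest.

Now let $B=R$, with structure map $u\mapsto u^q$, and let
$\lambda=\ell$. The $B$-module $M$, viewed over $R$, is $\fr M$. Apply
Lemma~\ref{upper} to $U=K\otimes_R\fr M=K(\x^q;M)$. Since
$F\otimes_KU=F\otimes_R\fr M$, we get
\begin{equation}\label{finiteupper}
\ell(\tor_i(k,\fr M))\leq\sum_{j=0}^rb_{i-j}^{(r)}\,\ell(H_j(\x^q;M)).
\end{equation}

Take $c$ as in Lemma~\ref{serre}, let $q\geq r+c$, and put
$a=\lfloor(q-c)/r\rfloor$. Then $K(\x^a;M)$ maps quasi-isomorphically onto
a complex killed by $\m^q$. Since $\m^{[q]}\subseteq\m^q$, the ideal $\m$
acts as zero on that complex through the structure map of $B$.
Lemma~\ref{lower}, with $\y=\x^a$, gives
\begin{equation}\label{finitelower}
\ell(\tor_i(k,\fr M))\geq2^{-r}\,b_i^{(r)}\,\ell(M/\x^aM).
\end{equation}
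Divide \eqref{finiteupper} and \eqref{finitelower} by $q^r$. Since
$a/q\to1/r$, assertion (a) follows from \eqref{lech}.

\medskip

(b) This is the case $M=R$ of (a).

\medskip

(c) Since $R$ is not regular, $\varepsilon_1-d\geq1$ and
$\varepsilon_2\geq1$. By \eqref{product}, the series $\sum b_it^i$ is the
product of $(1+t)/(1-t^2)=1/(1-t)$ and a series with nonnegative
coefficients. Hence
\begin{equation}\label{monotone}
1=b_0\leq b_1\leq b_2\leq\cdots.
\end{equation}
As $\beta_i=\sum_j\binom djb_{i-j}$, we obtain
$b_i\leq\beta_i\leq2^db_i$. Now apply (b).
\end{proof}

The upper bound is attained in every degree as soon as it is attained in
degree zero.

\begin{cor}
For every $i\geq0$,
\[\ft_i(R)\geq\ehk(R)\,b_i-(e(R)-\ehk(R))\,b_{i-1}.\]
In particular, if $\ehk(R)=e(R)$, which holds whenever $d\leq1$, then
$\ft_i(R)=e(R)b_i$ for all $i$.
\end{cor}

\begin{proof}
The case $d=0$ is clear. Otherwise keep the notation of the last proof,
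with $M=R$. Let $U'$ be the kernel of the surjection
$K(\x^q;R)\to R/\m^{[q]}$. Then $H_0(U')=\m^{[q]}/(\x^q)$, and
$H_j(U')=H_j(\x^q;R)$ for $j>0$. Applying $F\otimes_K-$ gives an exact
sequence
\[\tor_i(k,\fr R)\to(R/\m^{[q]})^{b_i}\to H_{i-1}(F\otimes_KU').\]
Bound the last term by Lemma~\ref{upper}, divide by $q^d$, and use
\eqref{lech}.
\end{proof}

\begin{remark}
The $s$-th Veronese subring of a power series ring in $d\geq1$ variables
has $e=s^{d-1}$ and $\ehk=\binom{s+d-1}{d}/s$. So $\ehk/e$ tends to $1/d!$
as $s\to\infty$. The best constant in the lower bound of
Theorem~\ref{main}(b) therefore lies between $d!$ and $(2d)^d$, two
numbers whose ratio is less than $6^d$. We do not know its exact value.
\end{remark}

\section{An improvement of Aberbach-Li's Result}

Call $R$ a hypersurface if $\widehat R$ is a regular local ring modulo a
principal ideal, possibly zero. Equivalently, $\varepsilon_2\leq1$. We use
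three facts about complete intersections. If $R$ is one, then
$\varepsilon_j=0$ for $j\geq3$ \cite[Section 7.3]{Av}. If $R$ is not, then
$\varepsilon_j>0$ for all $j\geq1$, by Halperin's theorem \cite{Ha}, and
$\limsup\beta_i^{1/i}>1$ \cite[8.2.2]{Av}.

Let $\sigma(i)$ be the number of partitions of $i$ in which no odd part is
repeated. Thus
\[\sum_{i\geq0}\sigma(i)t^i=\prod_{j\geq1}\frac{1+t^{2j-1}}{1-t^{2j}},\]
and $\sigma(i)$ grows faster than any polynomial.

\begin{thm}\label{tests}
Let $R$ be a $d$-dimensional local ring of characteristic $p>0$, and put
$\gamma=e(R)/(2d)^d$.
\begin{enumerate}
\item[(i)] $R$ is regular if and only if $\ft_i(R)<\gamma$ for some $i$.
\item[(ii)] $R$ is a hypersurface if and only if
$\ft_i(R)<\gamma(\lfloor i/2\rfloor+1)$ for some $i$.
\item[(iii)] $R$ is a complete intersection if and only if
$\ft_i(R)<\gamma\,\sigma(i)$ for some $i$.
\end{enumerate}
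If $R$ is a complete intersection of codimension $c\geq1$, then
\[\gamma\binom{i+c-1}{c-1}\leq\ft_i(R)\leq e(R)\binom{i+c-1}{c-1}
\qquad\text{for all }i\geq0.\]
If $R$ is not a complete intersection, then
\[\limsup_{i\to\infty}\ft_i(R)^{1/i}=\limsup_{i\to\infty}\beta_i^{1/i}>1.\]
In particular, the Frobenius Betti numbers are bounded exactly for
hypersurfaces, and polynomially bounded exactly for complete
intersections.
\end{thm}

\begin{proof}
For a complete intersection of codimension $c$ we have
$\varepsilon_1-d=\varepsilon_2=c$, so \eqref{product} gives
$\sum b_it^i=(1-t)^{-c}$. Theorem~\ref{main}(b) now yields the displayed
bounds. It also yields the ``only if'' parts of (i), (ii) and (iii), on
taking $i$ large.

Conversely, suppose $R$ is not regular. Then $b_i\geq1$ for all $i$, by
\eqref{monotone}. If $R$ is not a hypersurface, then $\varepsilon_2\geq2$.
So $\sum b_it^i$ dominates $(1+t)/(1-t^2)^2$ coefficientwise, which means
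$b_i\geq\lfloor i/2\rfloor+1$. If $R$ is not a complete intersection, then
$\varepsilon_1-d\geq1$ and Halperin's theorem give $b_i\geq\sigma(i)$. In
each case apply $\ft_i(R)\geq\gamma b_i$. The formula for the upper limit
follows from Theorem~\ref{main}(c).
\end{proof}

Since $b_1=\edim R-d$, Theorem~\ref{main} and \eqref{monotone} also show
that any one higher Frobenius Betti number bounds both the multiplicity
and the embedding dimension.

\begin{cor}
For every $i\geq1$ we have $e(R)(\edim R-d)\leq(2d)^d\,\ft_i(R)$.
\end{cor}

The next statement does not mention Frobenius. It applies to the ring of
invariants of a finite group acting linearly on a power series ring,
whether or not $p$ divides the order of the group.

\begin{cor}
Let $R\subseteq S$ be a module-finite extension of local rings of
characteristic $p$. Assume that $S$ is regular and has rank $N$ over $R$.
Then for all $i\geq0$,
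\[\frac{N\,e(R)\,b_i}{(2d)^d}\leq\dim_k\tor_i^R(k,S)\leq N\,e(R)\,b_i.\]
\end{cor}

\begin{proof}
The complex $F\otimes_R\fr S$ is obtained from $F\otimes_RS$ by the
Frobenius functor of $S$. By Kunz's theorem \cite{K}, this functor is
exact and multiplies lengths by $q^d$. Hence
$\ell(\tor_i(k,\fr S))=q^d\dim_k\tor_i^R(k,S)$. Apply
Theorem~\ref{main}(a) to the $R$-module $S$, whose multiplicity is
$Ne(R)$.
\end{proof}

Let $I$ be an integrally closed $\m$-primary ideal in a formally
equidimensional ring of dimension $d\geq1$. Aberbach and Sarkar
\cite[Proposition 3.9]{A-S} proved that $R$ is regular if $\ft_i(I,R)$
vanishes for $d$ consecutive positive values of $i$. For $F$-finite
Cohen-Macaulay domains we obtain a lower bound in each single degree. It
also sharpens the nonnegativity of the alternating sums noted in
\cite[Section 2]{L}.

\begin{cor}
Let $R$ be an $F$-finite Cohen-Macaulay local domain of dimension
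$d\geq1$, and let $I$ be an integrally closed $\m$-primary ideal. For
every $i\geq1$,
\[\ft_i(I,R)\;\geq\;(-1)^i+\sum_{j=0}^{i-1}(-1)^{i-1-j}\ft_j(R)
\;\geq\;\frac{b_i}{(2d)^d}.\]
\end{cor}

\begin{proof}
Call the middle term $\chi$. As a left module, $\fr R$ is maximal
Cohen-Macaulay of rank $\rho=q^d[k:k^q]$ \cite{K2}. Lengths for the left
structure are $[k:k^q]$ times those for the right. Let $G$ be the minimal
free resolution of $\fr R$, and put $\Omega=\partial G_i$. Then
$(\rank G_j)/\rho\to\ft_j(R)$, and therefore $(\rank\Omega)/\rho\to\chi$.
The module $\Omega$ is maximal Cohen-Macaulay or zero, so it needs at most
$e(R)\rank\Omega$ generators. Hence $\ft_i(R)\leq e(R)\chi$, and
Theorem~\ref{main}(b) gives the second inequality.

For the first we adapt an argument of \cite{CHKV}. Choose
$u\in(I:\m)\setminus I$. There is a discrete valuation ring $(V,\m_V)$
between $R$ and its fraction field with $u\notin IV$, that is, with
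$IV\subseteq u\m_V$. Sending $g$ to the class of $ug$ defines a map
$G_i\to H_i(G\otimes_RR/I)$. Let $G'$ be its kernel. If $g\in G'$, then
$ug\in\partial G_{i+1}+IG_i$, so $u\,\partial g\in I\Omega$. Let $L$ be the
$V$-span of $\Omega$ in $G_{i-1}\otimes_RV$. It is free of the same rank as
$\Omega$, and we have just seen that $\partial G'\subseteq\m_VL$. By
Nakayama's lemma, $\rank\Omega$ is at most the number of generators of
$G_i/G'$. This is at most the length of $H_i(G\otimes_RR/I)$. Divide by
$\rho$ and let $n\to\infty$.
\end{proof}

Every finitely generated module over a complete intersection has a
rational Poincar\'e series. The series $\sum\ft_i(R)t^i$ need not be
rational. So in general it is not a rational multiple of
$\sum\beta_it^i$, although this is true when $d\leq1$.

\begin{example}
Let $k$ be algebraically closed, and let $C\subset\mathbb P^3_k$ be a
smooth intersection of two quadrics. It is an elliptic curve of degree
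four. Let $R$ be the local ring at the vertex of the cone over $C$. Here
$e(R)=4$ and $b_i=i+1$. We claim that
\[\ft_i(R)=\frac{8(i+1)^3}{(2i+1)(2i+3)}\qquad\text{for all }i\geq0.\]

The graded resolution of $k$ is linear, with $\beta_j=4j$ for $j\geq1$.
Sheafifying it gives exact sequences of vector bundles on $C$,
\[0\to Z_{j+1}\to\mathcal O(-j)^{4j}\to Z_j\to0,\qquad Z_1=\mathcal O.\]
By induction, $Z_j$ has rank $2j-1$ and $Z_j(j)$ has degree $4j$. By
linearity, $H^0(Z_{j+1}(j))=0$.

Each $Z_j$ is simple. Indeed, suppose $E=Z_j(j)$ is simple. It is then
semistable, because Harder-Narasimhan filtrations split on an elliptic
curve. So $h^0(E)=4j$, and $\mathcal O^{4j}\to E$ is an isomorphism on
global sections. By Serre duality, $H^1(E^\vee)\to H^1(\mathcal O^{4j})$ is
injective. Hence every map $Z_{j+1}(j)\to\mathcal O$ extends to
$\mathcal O^{4j}$. An endomorphism of $Z_{j+1}(j)$ therefore extends to an
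endomorphism of $\mathcal O^{4j}$. The extension induces a scalar on $E$,
hence on $H^0(E)$, so it is itself a scalar.

Frobenius pullback preserves semistability on an elliptic curve
\cite{M-R}. A semistable bundle of degree $\delta\neq0$ has
$h^0=\delta_+=\max(\delta,0)$, and for $\delta=0$ its $h^0$ is at most its
rank. Put $j=i+1$, and let $Z_j^{(q)}$ be the pullback of $Z_j$ by the
$n$-th Frobenius. The part of degree $m$ of $\tor_i(k,\fr R)$ is the
cokernel of
\[H^0(\mathcal O(m-qj))^{4j}\to H^0(Z_j^{(q)}(m)),\]
and the kernel of this map is $H^0(Z_{j+1}^{(q)}(m))$. Write $m=q(j+u)$.
Apart from a bounded error at no more than three values of $m$, the
cokernel has dimension
\[4q\left[(j+(2j-1)u)_+-4j\,u_++((2j+1)u-j)_+\right].\]
The graph of the function in brackets is a triangle of height $j$ over the
interval from $-j/(2j-1)$ to $j/(2j+1)$. Summing over $m$ and dividing by
$q^2$ gives $\ft_i(R)=8j^3/(4j^2-1)$ in the limit, as claimed.

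Thus $\ft_i(R)-2(i+1)$ is asymptotic to $1/(2i)$. If the coefficients of a
rational power series tend to zero, they do so exponentially fast. Hence
$\sum\ft_i(R)t^i$ is not rational.
\end{example}

\section{The Mixed Characteristic Case}

In this section $R$ is a complete local domain of mixed characteristic
$(0,p)$ with algebraically closed residue field. Let $S$ be a
module-finite extension domain of $R$. Fix a presentation of $S$ as a
finite extension of $A=W(k)[[z_2,\dots,z_d]]$. Let $A_\infty$ be the
$p$-adic completion of the ring obtained from $A$ by adjoining compatible
$p$-power roots of $p,z_2,\dots,z_d$. Let $S_{\mathrm{perfd}}$ be the
perfectoidization of $S\otimes_AA_\infty$.

Cai, Lee, Ma, Schwede and Tucker \cite{CLMST} develop Hilbert-Kunz theory
in this setting. The ring $B=S_{\mathrm{perfd}}$ takes the place of the
perfection, and Faltings' normalized length $\lambda_\infty$ takes the
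place of the limit over $n$. We use the following facts.
\begin{enumerate}
\item[(P1)] The function $\lambda_\infty$ is additive on short exact
sequences of $B$-modules killed by a power of $\m$
\cite[Section 2.2]{CLMST}.
\item[(P2)] For every system of parameters $\y$ of $S$, we have
$\lambda_\infty(B/\y B)=e(\y;S)$ and $\lambda_\infty(H_j(\y;B))=0$ for
$j>0$. The vanishing holds because $B$ is almost Cohen-Macaulay and almost
zero modules have normalized length zero. See \cite[Section 4]{CLMST}.
\item[(P3)] If an ideal $J$ of $S$ contains a system of parameters $\y$
and lies in the sum of $(\y)$ and the integral closure of $(\y)^d$, then
$\lambda_\infty(B/JB)=\lambda_\infty(B/\y B)$. Indeed, $J$ and $(\y)$ have
the same full extended plus closure, by Heitmann's Brian\c con-Skoda
theorem \cite[Theorem 4.2]{He}. This implies the equality by
\cite[Theorem F]{CLMST}.
\end{enumerate}

\begin{thm}\label{mixed}
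Let $\x=x_1,\dots,x_d$ be a minimal reduction of $\m$. Let $S$ be any
module-finite extension domain of $R$ that contains a $d$-th root of each
$x_j$, and let $N$ be its rank over $R$. Then for every $i\geq0$,
\[\frac{e(R)\,b_i}{(2d)^d}\leq
\frac{\lambda_\infty(\tor_i^R(k,S_{\mathrm{perfd}}))}{N}\leq e(R)\,b_i.\]
Consequently, Theorem~\ref{tests} holds with these numbers in place of
$\ft_i(R)$.
\end{thm}

\begin{proof}
By (P1), the lemmas of Section 2 apply to $B=S_{\mathrm{perfd}}$ and
$\lambda=\lambda_\infty$, with $r=d$. The sequence $\x$ is a system of
parameters of $S$, and $e(\x;S)=Ne(R)$. The upper bound follows from (P2)
and Lemma~\ref{upper}, applied to $U=K(\x;B)$.

Choose $y_j\in S$ with $y_j^d=x_j$, and put $V=B/(\y B+\m B)$. The ideal
$\m S$ is integral over $\x S\subseteq(\y)^d$. By (P2) and (P3),
\[\lambda_\infty(V)=\lambda_\infty(B/\y B)=e(\y;S)=Ne(R)/d^d.\]
In particular, the kernel of $B/\y B\to V$ has normalized length zero. So
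do the modules $H_j(\y;B)$ for $j>0$. Hence the natural map $K(\y;B)\to V$
satisfies the hypothesis of Lemma~\ref{lower}, and that lemma gives the
lower bound. Apart from these two bounds, the proof of
Theorem~\ref{tests} does not use the characteristic.
\end{proof}

\begin{remark}
In characteristic $p$, passing to a finite extension domain and dividing
by its rank does not change the Frobenius Betti numbers, by their
additivity \cite[Section 3]{DHN}. In Theorem~\ref{mixed} the extension
serves only to supply the roots $y_j$. We have not proved that one may
always take $S=R$.
\end{remark}

\end{document}
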